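\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{6.1in}#1\end{minipage}}\end{center}}

\title{Computational Lower Bounds for Planted Sparse Structure\\ from Learning with Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Statistical-computational gaps for planted bicliques and submatrices are usually derived from the planted clique conjecture, which is itself an assumption about a planted subgraph. We show that such gaps follow from the subexponential hardness of plain Learning with Errors (LWE), an assumption supported by the worst-case hardness of lattice problems. Our lower bounds hold against all polynomial-time tests, in the canonical models with planted sets of fixed size.
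\begin{itemize}
\item \textbf{Planted Biclique:} For every constant edge density and every $\beta<1/2$, there are $k_1=\Theta(\log n)$ for which a planted $k_1\times n^\beta$ biclique is detectable, but not in polynomial time. The exponent $1/2$ is optimal. If LWE is exponentially hard, detection needs time $n^{\Omega(\log n/(\log\log n)^2)}$, nearly matching exhaustive search.
\item \textbf{Biclustering:} The statistical threshold for detecting a rectangular Gaussian submatrix cannot be reached in polynomial time.
\item \textbf{Planted Clique:} By a separate argument, the planted clique conjecture at density $1/2$ implies a gap at every density in $[1/4,1/2)$. At density $0.49$ it gives hardness for cliques of size up to $2400\ln n$.
\end{itemize}
The hard regimes we obtain are bands above the statistical threshold. We do not derive the full planted clique conjecture from LWE. The main technique is a reduction that reproduces only the highest-order interaction of the planted distribution.
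\end{abstract}

\section{Introduction}

Brennan, Bresler and Huleihel \cite{BBH18} showed that the computational barriers of many detection problems with sparse structure have a common source, the planted clique conjecture. Their work and its successors leave that source unexplained. Planted clique is the root of the web of reductions, and the evidence for its hardness consists of lower bounds against restricted classes of algorithms.

Cryptography is in a better position. The hardness of LWE on random instances follows from the hardness of lattice problems in the worst case \cite{Reg09}. It is natural to ask whether planted subgraph and submatrix problems can be placed on the same foundation. The obstacle is that the two kinds of signal look opposite. A noisy linear equation is invisible on every proper subset of its variables, whereas a planted biclique biases every one of its entries.

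A second question concerns the conjecture itself. As noted in \cite{HWX15,Bar17,BBH18}, hardness at edge density $1/2$ is not known to imply hardness at a smaller density, even $0.49$. No map applied to individual edges can achieve this, because it would have to increase their likelihood ratio.

\subsection{Overview}

We answer the first question for rectangular planted submatrices near the statistical threshold, through the chain of reductions
\[
\text{LWE}\;\longrightarrow\;\text{Sparse Parity}\;\longrightarrow\;\text{Planted Biclique and Biclustering}.
\]
To our knowledge, these are the first statistical-computational gaps for the canonical planted biclique and biclustering models that follow from a standard cryptographic assumption. We answer the second question for cliques of logarithmic size, up to thousands of times $\ln n$ when the density is $0.49$.

\subsection{Hardness Results from an Algorithmic Perspective}

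Consider a uniformly random $n\times n$ binary matrix in which a $k_1\times k_2$ submatrix may have been set to one, with $k_2=n^\beta$. There are two basic tests.
\begin{enumerate}
\item \textbf{Row Sums:} Threshold the largest row sum. This succeeds for every $k_1\ge1$ when $\beta>1/2$.
\item \textbf{Exhaustive Search:} For each set of $k_1$ rows, count the columns that are all ones on those rows. For $\beta<1/2$, this succeeds once $k_1$ exceeds $(1-2\beta)\log_2 n$ by a large enough multiple of $\log\log n$. It takes time $n^{O(\log n)}$.
\end{enumerate}
If $k_1$ is below $(1-2\beta)\log_2n$ by a diverging amount, detection is impossible even when the rows are known. Each additional row therefore matters a great deal. Split the planted rows into $\ell$ blocks. Slightly above the threshold, all $\ell$ blocks together are detectable, but any $\ell-1$ of them are not. In this regime a biclique behaves like a parity, and our reduction makes the resemblance exact up to vanishing total variation.

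\subsection{Prior Work}

\paragraph{Reductions from Planted Clique.} Lower bounds for sparse PCA, biclustering and planted dense subgraph were derived from planted clique in \cite{BR13,MW15,HWX15,BBH18}, and from variants of it in \cite{BB20,BJ23}. These cover much larger parameter regimes than ours, under planted subgraph assumptions. Hirahara and Shimizu \cite{HS24} proved that many search and decision forms of the conjecture are equivalent. Reductions from planted clique to testing $k$-wise independence \cite{AAK07} and to public-key encryption \cite{GHJS} go in the direction opposite to ours.

\paragraph{Planted Biclique and Biclustering.} Statistical query lower bounds for planted biclique appear in \cite{FGRVX}. Sharp statistical thresholds for Gaussian submatrices were studied in \cite{BI13}. With the rows known, biclustering is the sparse mixture problem of \cite{DJ04}, from which our counting test is taken.

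\paragraph{Lattices and Sparse Parity.} Lattice assumptions have been used to prove hardness for Gaussian mixtures \cite{BRST21,GVV22}, sparse noisy equations \cite{BBTV25} and junta learning \cite{Var26}. The hardness of LWE with sparse secrets is due to Gupte, Vafa and Vaikuntanathan \cite{GVV22}, building on \cite{GKPV10,Mic18}. Section 4 is a self-contained version of their argument followed by a rounding step, and we claim no novelty for its ideas. Learning juntas reduces to learning sparse parities with noise \cite{FGKP09}, for which the best known running time is $m^{\Omega(h)}$ with $h$ of $m$ variables relevant \cite{Val15}.

\subsection{Notation}

We write $\bT=\mathbb{R}/\bZ$, and $\TV$ and $\chi^2$ for total variation distance and $\chi^2$ divergence. For a function $f$ of independent samples from a null distribution $Q$, $\|f\|$ is its $L^2$ norm under that product law. The graph $G(n,k,p)$ is $G(n,p)$ with a clique planted on a uniformly random $k$-set.

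\section{Summary of Results}

\subsection{Detection Problems}

The \emph{advantage} of a test is the absolute difference between its acceptance probabilities under $H_0$ and $H_1$. Tests are randomized and may depend non-uniformly on the input size. As in \cite{BBH18}, explicit real expressions can be evaluated, and Gaussians sampled, at unit cost.

\subsection{Problem Formulations}

\paragraph{Submatrix Detection.} Let $P$ and $Q$ be distributions with $P$ absolutely continuous with respect to $Q$. Under $H_0$, an $n\times n$ matrix has i.i.d.\ entries from $Q$. Under $H_1$, we choose $k_1$ rows and $k_2$ columns uniformly at random and draw the entries in their intersection from $P$ instead. Define
\[
Y=\big(1+\chi^2(P,Q)\big)^{k_1}\qquad\text{and}\qquad s=\frac{k_2^2\,Y}{n}.
\]
The quantity $s$ is our signal-to-noise ratio. We take $k_2=\lfloor n^\beta\rfloor$ for a constant $\beta$ and consider two cases, each with a constant $a>0$.

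\paragraph{Planted Biclique (BPC).} Here $P=\Bern(1)$ and $Q=\Bern(p)$ for a constant $p\in(0,1)$, so $Y=p^{-k_1}$. We assume $\beta\in(0,1/2)$ and set $a=\min\{\beta/3,(1-2\beta)/4\}$.

\paragraph{Biclustering (BC).} Here $P=N(\mu,1)$ and $Q=N(0,1)$ with $\mu>0$, so $Y=e^{k_1\mu^2}$. We assume $\beta\in(1/4,1/2)$ and $\ln n\le k_1\le\sqrt n$, and set $a=(\beta-1/4)^2(1-2\beta)/8$.

\paragraph{Learning with Errors.} In $\mathrm{LWE}(\lambda,q,\alpha)$ a key $c\in\bZ_q^\lambda$ is chosen uniformly. The test receives independent samples $(b,u)$ with $b\in\bZ_q^\lambda$ uniform. Under $H_0$, $u\in\bT$ is uniform and independent of $b$. Under $H_1$, $u=\langle b,c\rangle/q+N(0,\alpha^2)\bmod 1$.

We say that \emph{LWE is $T(\lambda)$-hard} if there are a constant $C\ge1$ and parameters $2\le q(\lambda)\le\lambda^C$ and $\alpha(\lambda)\le1$ such that, for all large $\lambda$, no test running in time $T(\lambda)$ has advantage $1/T(\lambda)$ or more. For prime $q$, $\alpha\le1/10$ and $\alpha q\ge\sqrt\lambda$, Regev \cite{Reg09} gave a quantum reduction to LWE from approximating the length of the shortest vector in any $\lambda$-dimensional lattice within a polynomial factor. The best known algorithms for these parameters take time $2^{\Theta(\lambda)}$. Our theorems are stated in terms of LWE and do not use Regev's reduction.

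\paragraph{Sparse Parity.} In $\mathrm{SP}(h,m,\rho)$ a secret $(T_1,\dots,T_h)\in[m]^h$ is chosen uniformly. Each sample consists of independent uniform signs $x_{ij}$, for $i\in[h]$ and $j\in[m]$, and a label $y\in\{\pm1\}$. Under $H_0$ the label is uniform and independent of $x$. Under $H_1$, $\bE[y\mid x]=\rho\prod_i x_{iT_i}$. The following is a testing form of the usual hardness assumption for this problem.

\begin{conjecture}[SP Conjecture]
For every $c$ there are constants $h$ and $\rho>0$ such that every test for $\mathrm{SP}(h,m,\rho)$ running in time $m^c$ has advantage $o(1)$.
\end{conjecture}

\paragraph{Planted Clique.} The \emph{PC conjecture at density $1/2$} states that, if $\limsup\log_nk<1/2$, every polynomial-time test between $G(n,1/2)$ and $G(n,k,1/2)$ has advantage $o(1)$.

\subsection{Our Results}

\begin{theorem}[Main Theorem]\label{thm:main}
The following hold for both BPC and BC.
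\begin{enumerate}
\item If $s\to0$, every test has advantage $o(1)$. If $k_1\ln^3n\le s\le n^a$, exhaustive search has advantage $1-o(1)$.
\item Suppose LWE is $2^{\lambda^\theta}$-hard for some $\theta\in(1/2,1)$, and fix $\theta'<2-1/\theta$. If $\ln n\le s\le\exp((\ln n)^{\theta'})$, every polynomial-time test has advantage $o(1)$.
\item Suppose LWE is $2^{\Omega(\lambda)}$-hard. If $\ln n\le s\le n^{o(1/\ln\ln n)}$, every test with advantage $\Omega(1)$ takes time
\[
n^{\Omega\left(\frac{\ln n}{\ln s\,\cdot\,\ln\ln n}\right)}.
\]
\item Suppose the SP conjecture holds. For every $c$ there is a $\kappa>0$ such that, if $1\le s\le n^\kappa$, every test running in time $n^c$ has advantage $o(1)$.
\end{enumerate}
\end{theorem}

For example, take $p=1/2$, $k_2=\lfloor n^{0.49}\rfloor$ and $k_1=0.02\log_2n+w$, so that $s\sim2^w$. Under the assumption of part 2, the biclique is detectable but hard to detect whenever $5\log_2\ln n\le w\le(\ln n)^{\theta'}$. With $n^{0.51}$ columns in place of $n^{0.49}$, even a single planted row is easy to detect.

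\begin{theorem}[Lowering the Density]\label{thm:density}
Assume the PC conjecture at density $1/2$. Fix $p\in[1/4,1/2)$ and $\gamma\in(0,1)$. If
\[
k\le\frac{(1-\gamma)\ln n}{\ln\frac1{4p(1-p)}},
\]
then every polynomial-time test between $G(n,p)$ and $G(n,k,p)$ has advantage $o(1)$.
\end{theorem}

The clique number of $G(n,p)$ is $(2+o(1))\ln n/\ln(1/p)$. Since $4p(1-p)>\sqrt p$ on $[1/4,1/2)$, Theorem \ref{thm:density} gives a gap at every such density. At $p=0.49$, cliques become detectable at about $2.8\ln n$ and remain hard at $2400\ln n$.

\subsection{Our Techniques}

\paragraph{Signed Kernels.} Let $L_i$ be the likelihood ratio of the $i$th block of planted rows. On those rows, a column that is planted with probability $\epsilon$ has likelihood ratio
\[
1+\epsilon\Big(\prod_iL_i-1\Big)=1+\epsilon\sum_{\emptyset\ne J\subseteq[\ell]}\ \prod_{i\in J}(L_i-1).
\]
When each $\|L_i\|$ is large, the term $J=[\ell]$ carries almost all of the $L^2$ mass. That term can be generated from a parity, by sending a sign $x$ to a block whose likelihood ratio is $1+x(L_i-1)/\Lambda_i$ for a normalizing constant $\Lambda_i$. This is related to the rejection kernels of \cite{BBH18,BB20}, with one difference: neither value of $x$ is sent to the null or to the planted distribution. Both distributions appear only after the signs are averaged.

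\paragraph{Removing a Scaffold.} To lower the density, we plant the clique inside a denser subgraph and then remove that subgraph. Both steps use the PC conjecture, so the reduction is a chain of indistinguishable distributions rather than one map. Embedding a small instance in a larger one also plays a central role in \cite{HS24}.

\section{Average-Case Reductions under Total Variation}

If a map sends the two hypotheses of one problem to within total variation $\delta_0$ and $\delta_1$ of those of another, composing it with a test loses at most $\delta_0+\delta_1$ in advantage. We use this fact and the data processing inequality without further comment. We also need one estimate.

\begin{lemma}[Sparse Replacement]\label{lem:replace}
Let $\mathcal P$ and $\mathcal Q$ be distributions with $\mathcal Y=1+\chi^2(\mathcal P,\mathcal Q)<\infty$. Let $F_{N,j}$ be the law of $N$ independent samples, of which a uniformly random $j$ come from $\mathcal P$ and the rest from $\mathcal Q$. Then
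\[
\TV(F_{N,j},\mathcal Q^{\otimes N})\le j\sqrt{\mathcal Y/N}.
\]
If $k\le N/2$ and $\epsilon=k/N$, then
\[
\TV\big(F_{N,k},((1-\epsilon)\mathcal Q+\epsilon\mathcal P)^{\otimes N}\big)\le\sqrt{2k\mathcal Y/N}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the size of the intersection of two independent uniform $j$-subsets of $[N]$, and let $x=j^2\mathcal Y/N$. Expanding the second moment gives $1+\chi^2(F_{N,j},\mathcal Q^{\otimes N})=\bE\,\mathcal Y^H$. A hypergeometric moment generating function is at most the corresponding binomial one \cite{Hoe63}, so
\[
\bE\,\mathcal Y^H\le\big(1+(\mathcal Y-1)j/N\big)^j\le e^x.
\]
If $x\le1$, the distance is at most $\frac12\sqrt{e^x-1}\le\sqrt x$. If $x>1$, the bound $\sqrt x$ is trivial.

For the second claim, the product of mixtures is $F_{N,J}$ averaged over $J\sim\mathrm{Bin}(N,\epsilon)$. Both $F_{N,j}$ and $F_{N,k}$ can be generated by first giving $\min(j,k)$ random positions samples from $\mathcal P$. The other $N'\ge N/2$ positions are then filled from $\mathcal Q^{\otimes N'}$ in one case and from $F_{N',|j-k|}$ in the other. By the first claim, $\TV(F_{N,j},F_{N,k})\le|j-k|\sqrt{2\mathcal Y/N}$. Finally, $\bE|J-k|\le\sqrt k$.
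\end{proof}

\section{Learning with Errors and Sparse Parity}

We use the following two maps. The first applies the same sum and difference of Gaussians as the Gaussian cloning of \cite{BBH18}.

\algbox{\textbf{Algorithm} \textsc{Combine}\\[1mm]
\textit{Inputs}: $n$ arrays $(u'_{ij})\in\bT^{h\times m}$
\begin{enumerate}
\item Choose one uniform $T\in[m]^h$ for all the arrays.
\item For each array, draw independent $v_{ij}\sim N(0,\alpha^2)$ and output
\[
u_{ij}=u'_{ij}+v_{ij}\quad\text{and}\quad u_0=\textstyle\sum_i(u'_{iT_i}-v_{iT_i}).
\]
\end{enumerate}
\textbf{Algorithm} \textsc{Round}\\[1mm]
Independently replace each coordinate $u\in\bT$ by a random sign with mean $\cos2\pi u$.}

\begin{lemma}\label{lem:lwe}
Let $\rho=2^{-h}e^{-8\pi^2h\alpha^2}$. Suppose a test for $\mathrm{SP}(h,m,\rho)$ uses $n$ samples, runs in time $t$ and has advantage $\Delta$. Then there is a test for $\mathrm{LWE}(\lambda,q,\alpha)$ that runs in time $t+\mathrm{poly}(n,h,m,\lambda,\log q)$ and has advantage at least
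\[
\frac{\Delta-\frac12\sqrt{q^\lambda/m^h}}{2hm+1}.
\]
\end{lemma}

\begin{proof}
We define four distributions $A_0,\dots,A_3$ on $n$ points of $\bT^{hm+1}$.

Let $A_0$ be the output of \textsc{Combine} on uniform inputs. The $u_{ij}$ are then uniform and independent of the $v_{ij}$, and
\[
u_0=\sum_iu_{iT_i}+e,\qquad e=-2\sum_iv_{iT_i}\sim N(0,4h\alpha^2).
\]
Any $h$ of the variables $u_0,u_{1T_1},\dots,u_{hT_h}$ are independent and uniform, and the remaining coordinates are independent of all of them. Moreover,
\[
\bE\Big[\cos2\pi u_0\prod_i\cos2\pi u_{iT_i}\Big]=2^{-h}\,\bE\cos2\pi e=\rho.
\]
Thus \textsc{Round} sends $A_0$ to the hypothesis $H_1$ of $\mathrm{SP}(h,m,\rho)$, with $u_0$ becoming the label.

Next choose independent uniform keys $c_{ij}\in\bZ_q^\lambda$. For each of the $n$ arrays, draw a uniform $b\in\bZ_q^\lambda$ and set $u'_{ij}=\langle b,c_{ij}\rangle/q+z_{ij}$ with independent $z_{ij}\sim N(0,\alpha^2)$. Let $A_1$ be the output of \textsc{Combine} on these inputs. With $c_0=\sum_ic_{iT_i}$, this output is
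\[
u_{ij}=\frac{\langle b,c_{ij}\rangle}q+(z_{ij}+v_{ij}),\qquad
u_0=\frac{\langle b,c_0\rangle}q+\sum_i(z_{iT_i}-v_{iT_i}).
\]
The Gaussians $z_{ij}+v_{ij}$ and $z_{ij}-v_{ij}$ are independent. Hence the $hm+1$ noise terms above are independent, with variance $2\alpha^2$ for each $u_{ij}$ and $2h\alpha^2$ for $u_0$. In particular, the output depends on $T$ only through $c_0$.

Let $A_2$ be the same distribution with $c_0$ replaced by an independent uniform key. For $T\ne T'$, the difference $\sum_ic_{iT_i}-\sum_ic_{iT'_i}$ is uniform. So $T\mapsto c_0$ is a universal hash function indexed by $(c_{ij})$. The leftover hash lemma \cite{HILL99} says that such a hash of a uniform element of $[m]^h$, jointly with its index, is within $\frac12\sqrt{q^\lambda/m^h}$ of uniform. The same bound therefore holds for $\TV(A_1,A_2)$.

Let $A_3$ be uniform. \textsc{Round} sends it to $H_0$.

We pass from $A_0$ to $A_1$ in $hm$ steps, changing one coordinate $u'_{ij}$ at a time in all $n$ arrays. We pass from $A_2$ to $A_3$ in $hm+1$ steps in the same way. The two distributions in any one step can be generated from $n$ samples of the two hypotheses of LWE. The challenge supplies the vectors $b$ and the changing coordinate, to which we add Gaussian noise if a larger variance is needed. We generate the other coordinates from keys of our own, or uniformly. By the triangle inequality, the test composed with \textsc{Round} has the stated advantage on one of these $2hm+1$ steps.
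\end{proof}

\section{Signed Kernels and Submatrix Detection}

Let $\ell=h+1\le k_1$ and write $k_1=g_1+\dots+g_\ell$ with each $g_i\ge\lfloor k_1/\ell\rfloor$. Let $L_i$ be the likelihood ratio of $P^{\otimes g_i}$ with respect to $Q^{\otimes g_i}$, so that $\prod_i\|L_i\|^2=Y$. A \emph{$(\tau,\Lambda)$-family} consists of efficiently computable functions $\psi_1,\dots,\psi_\ell$ and numbers $\Lambda_i$ with product $\Lambda$ such that
\[
\bE_Q\psi_i=0,\qquad|\psi_i|\le\Lambda_i,\qquad\|\psi_i\|\le\|L_i\|,\qquad\|L_i-\psi_i\|\le\tau\|L_i\|.
\]
For a sign $x$, let $K_i(x)$ be the distribution with density $1+x\psi_i/\Lambda_i$ with respect to $Q^{\otimes g_i}$. To sample it, draw from $Q^{\otimes g_i}$ and accept with probability $(1+x\psi_i/\Lambda_i)/2$. Each trial succeeds with probability $1/2$. Stopping after $n$ trials adds $2^{-\Omega(n)}$ to the total variation bounds below, and we omit this term.

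\algbox{\textbf{Algorithm} \textsc{Signed-Lifting}\\[1mm]
\textit{Inputs}: $n$ samples $(x,y)$ of $\mathrm{SP}(h,m,\rho)$, a $(\tau,\Lambda)$-family, and $\epsilon=k_2/n$
\begin{enumerate}
\item In each sample, keep $y$ with probability $\epsilon\Lambda/\rho$. Otherwise replace it by a uniform sign.
\item Turn each sample into a column by stacking independent blocks drawn from $K_i(x_{ij})$, for all $i\in[h]$ and $j\in[m]$, and one block drawn from $K_\ell(y)$.
\item Add rows with i.i.d.\ entries from $Q$ until there are $n$ rows.
\item Permute the rows uniformly at random and output the matrix.
\end{enumerate}}

\begin{lemma}[Signed Lifting]\label{lem:lift}
Suppose that $mk_1\le n$, $k_2\le n/2$ and $k_2\Lambda/n\le\rho$. Then \textsc{Signed-Lifting} sends $H_0$ of $\mathrm{SP}(h,m,\rho)$ to $H_0$ of submatrix detection. It sends $H_1$ to within total variation
\[
\ell\tau\sqrt s+\sqrt{2s/k_2}
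\]
of $H_1$ of submatrix detection.
\end{lemma}

\begin{proof}
The hypotheses ensure that Step 1 uses a valid probability and that Step 2 creates at most $n$ rows. For a uniform sign $x$, a sample from $K_i(x)$ has law $Q^{\otimes g_i}$. Under $H_0$ all signs are uniform and independent, which proves the first claim.

Under $H_1$, fix the secret $T$. Call the $k_1$ rows generated from $x_{1T_1},\dots,x_{hT_h}$ and $y$ the planted rows. All other rows have i.i.d.\ entries from $Q$ and are independent of these. After Step 4 the planted rows occupy uniformly random positions. It therefore suffices to compare their joint law with $F_{n,k_2}$ of Lemma \ref{lem:replace}, for $\mathcal P=P^{\otimes k_1}$ and $\mathcal Q=Q^{\otimes k_1}$.

After Step 1, the product of the $\ell$ relevant signs has mean $\epsilon\Lambda$, and the product of any nonempty proper subset of them has mean zero. Expand the product of the $\ell$ kernel densities and average over the signs. On the planted rows, the columns are then i.i.d.\ with density
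\[
f=1+\epsilon\prod_i\psi_i
\]
with respect to $\mathcal Q$. The mixture $(1-\epsilon)\mathcal Q+\epsilon\mathcal P$ has density $f_*=1-\epsilon+\epsilon\prod_iL_i$, and $f_*\ge1/2$.

Let $R=\prod_iL_i-\prod_i\psi_i$. Then $\bE_{\mathcal Q}R=1$ and $f_*-f=\epsilon(R-1)$. We have the telescoping identity
\[
R=\sum_{i=1}^\ell\Big(\prod_{j<i}\psi_j\Big)(L_i-\psi_i)\Big(\prod_{j>i}L_j\Big).
\]
The blocks are independent under $\mathcal Q$, so each summand has norm at most $\tau\prod_j\|L_j\|=\tau\sqrt Y$. Hence $\|R-1\|\le\|R\|\le\ell\tau\sqrt Y$, and
\[
\chi^2(f,f_*)=\bE_{\mathcal Q}\frac{(f-f_*)^2}{f_*}\le2\epsilon^2\ell^2\tau^2Y.
\]
Kullback--Leibler divergence is at most $\chi^2$ divergence and adds over independent columns. By Pinsker's inequality, the two laws of $n$ columns are within $\epsilon\ell\tau\sqrt{nY}=\ell\tau\sqrt s$ of each other. By Lemma \ref{lem:replace}, the product of mixtures is within $\sqrt{2k_2Y/n}=\sqrt{2s/k_2}$ of $F_{n,k_2}$.
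\end{proof}

\section{Planted Biclique and Biclustering}

\subsection{Constructing the Kernels}

\begin{lemma}\label{lem:kernels}
Consider BPC or BC with $1\le s\le n^a$ and $n$ sufficiently large. For every $2\le\ell\le k_1$ there is a $(\tau,\Lambda)$-family with $\tau\le2n^{-a/\ell}$ and $k_2\Lambda/n\le n^{-a}$.
\end{lemma}

\begin{proof}
In both cases, $n^{1-2\beta}\le Y\le2n^{1-2\beta+a}$ and $g_i\ge k_1/(2\ell)$.

For BPC, $L_i$ equals $p^{-g_i}$ on the all-ones block and zero elsewhere. Take $\psi_i=L_i-1$ and $\Lambda_i=p^{-g_i}$. Then $\psi_i$ is centered, $|\psi_i|\le\Lambda_i$ and $\|\psi_i\|\le\|L_i\|$. Also
\[
\frac{\|L_i-\psi_i\|}{\|L_i\|}=p^{g_i/2}\le Y^{-1/(4\ell)}\le n^{-a/\ell}.
\]
Finally $\Lambda=Y$, so $k_2\Lambda/n=s/k_2\le n^{-a}$ because $a\le\beta/3$.

For BC, let $\delta=\beta-1/4$ and $r_i=g_i\mu^2$. Let $Z$ be the sum of the entries of the block divided by $\sqrt{g_i}$. Then $L_i=\exp(\sqrt{r_i}Z-r_i/2)$ and $\|L_i\|^2=e^{r_i}$. Define
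\[
\tilde L_i=L_i\cdot\mathbf 1\{Z\le(2+\delta)\sqrt{r_i}\},\qquad\psi_i=\tilde L_i-\bE_Q\tilde L_i,\qquad\Lambda_i=e^{(3/2+\delta)r_i}.
\]
Both $\tilde L_i$ and its mean lie in $[0,\Lambda_i]$, so $|\psi_i|\le\Lambda_i$. Also $\|\psi_i\|\le\|\tilde L_i\|\le\|L_i\|$. Tilting by $L_i^2$ shifts the mean of $Z$ to $2\sqrt{r_i}$, which gives
\[
\|L_i-\tilde L_i\|^2=e^{r_i}\,\mathbb P\big[N(0,1)>\delta\sqrt{r_i}\big]\le e^{r_i-\delta^2r_i/2}.
\]
Since $0\le\bE_Q\tilde L_i\le1$ and $r_i\ge(1-2\beta)\ln n/(2\ell)$, we obtain
\[
\frac{\|L_i-\psi_i\|}{\|L_i\|}\le e^{-\delta^2r_i/4}+e^{-r_i/2}\le2n^{-\delta^2(1-2\beta)/(8\ell)}=2n^{-a/\ell}.
\]
Finally $\Lambda=Y^{3/2+\delta}$. Using $1-2\beta<1/2$ and $a<\delta/64$, the exponent of $n$ in $k_2\Lambda/n$ is at most
\[
\beta-1+(3/2+\delta)(1-2\beta+a)\le-2\delta+\delta/2+2a<-a.\qedhere
\]
\end{proof}

\subsection{Lower Bounds from LWE and Sparse Parity}

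\begin{theorem}\label{thm:reduction}
Fix $C\ge1$ and parameters $q(\lambda)\le\lambda^C$ and $\alpha(\lambda)\le1$. Consider BPC or BC with $\ln n\le s\le n^{a/10}$, and let
\[
\lambda=\left\lfloor\frac a{108C}\cdot\frac{\ln^2n}{\ln s\cdot\ln\ln n}\right\rfloor.
\]
A test with running time $t$ and advantage $\Delta$ yields a test for $\mathrm{LWE}(\lambda,q,\alpha)$ with running time $t+\mathrm{poly}(n)$ and advantage at least $(\Delta-o(1))/n$.
\end{theorem}

\begin{proof}
Set
\[
\ell=\Big\lfloor\frac{a\ln n}{3\ln s}\Big\rfloor,\qquad h=\ell-1,\qquad m=\lfloor\sqrt n\rfloor,\qquad\rho=2^{-h}e^{-8\pi^2h\alpha^2}.
\]
Then $\ell\ge3$ and $\ell=o(\ln n)$. For large $n$ it follows that $\ell\le k_1$ and $\rho\ge e^{-80\ell}\ge n^{-a}$. Also $mk_1\le n$.

Lemma \ref{lem:kernels} gives a family with $k_2\Lambda/n\le\rho$ and $\tau\le2s^{-3}$. By Lemma \ref{lem:lift}, \textsc{Signed-Lifting} has total variation error at most
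\[
2\ell s^{-5/2}+\sqrt{2s/k_2}=o(1).
\]
We therefore obtain a test for $\mathrm{SP}(h,m,\rho)$ with advantage $\Delta-o(1)$.

For large $n$ we have $h\ge a\ln n/(9\ln s)$, $\ln m\ge(\ln n)/3$ and $\ln q\le2C\ln\ln n$. The last bound holds because $\lambda\le\ln^2n$. Hence
\[
\lambda\ln q\le\frac{a\ln^2n}{54\ln s}\le\frac{h\ln m}2,
\]
and $q^\lambda/m^h\le m^{-h/2}=o(1)$. Lemma \ref{lem:lwe} and the bound $2hm+1\le n$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 2--4]
In part 2, the dimension in Theorem \ref{thm:reduction} satisfies $\lambda^\theta=\omega(\ln n)$, since $(2-\theta')\theta>1$. A polynomial-time test whose advantage is $\Omega(1)$ for infinitely many $n$ would then contradict the hardness of LWE.

In part 3, $\lambda=\omega(\ln n)$. If LWE is $2^{c_0\lambda}$-hard, an advantage of $\Omega(1/n)$ exceeds $2^{-c_0\lambda}$. This forces $t+\mathrm{poly}(n)>2^{c_0\lambda}$, which is the stated bound.

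For part 4, let $h$ and $\rho$ be constants, $\ell=h+1$, $m=\lfloor\sqrt n\rfloor$ and $\kappa=a/\ell$. By Lemmas \ref{lem:lift} and \ref{lem:kernels}, the total variation error is at most $2\ell n^{-a/(2\ell)}+o(1)=o(1)$. A test running in time $n^c$ thus gives a test for $\mathrm{SP}(h,m,\rho)$ running in time $m^{2c+O(1)}$, with the same advantage up to $o(1)$. The exponent does not depend on $h$ or $\rho$, so we may choose these from the SP conjecture.
\end{proof}

\section{Lowering the Density in Planted Clique}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $m=\lfloor n^{\gamma/9}\rfloor$ and $w=\lfloor n^{\gamma/3}\rfloor$. Let $\varphi$ be the map that keeps each edge with probability $1/2$ and turns each non-edge into an edge with probability $2p-1/2$. It sends a part of density $1/2$ to a part of density $p$, and a clique to a part of density $1/2$. Define four distributions:
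\begin{itemize}
\item $D_0$ is $G(n,p)$.
\item $D_1$ has density $1/2$ inside a uniformly random $m$-set $S$ and density $p$ elsewhere.
\item $D_2$ is $D_1$ with a clique planted on a uniformly random $k$-subset $K$ of $S$.
\item $D_3$ is $G(n,k,p)$.
\end{itemize}
We show that every polynomial-time test has advantage $o(1)$ on each consecutive pair. All the instance sizes below are polynomially related to $n$.

The map $\varphi$ sends $G(n,1/2)$ to $D_0$ and $G(n,m,1/2)$ to $D_1$. This handles the first pair.

For the second pair, take a sample from $G(m,1/2)$ or $G(m,k,1/2)$, where $k=O(\ln m)$. Place it on a random $m$-set and fill all other pairs with density $p$. The result is $D_1$ or $D_2$.

For the third pair, take a graph $G$ from $G(w,1/2)$ or $G(w,m-k,1/2)$. The PC conjecture applies because $m=O(w^{1/3})$. Construct the following graph.

\algbox{\textbf{Algorithm} \textsc{Scaffold-Removal}
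\begin{enumerate}
\item Choose uniformly random disjoint sets $K,W\subseteq[n]$ with $|K|=k$ and $|W|=w$.
\item Put a clique on $K$, and a randomly labelled copy of $\varphi(G)$ on $W$.
\item Include each pair between $K$ and $W$ with probability $1/2$, and each remaining pair with probability $p$.
\end{enumerate}}

Suppose $G\sim G(w,1/2)$ and condition on $K$. The output differs from $D_3$ only in the adjacency vectors to $K$ of the vertices in $W$. These have law $\mathcal P=\Bern(1/2)^{\otimes k}$ rather than $\mathcal Q=\Bern(p)^{\otimes k}$, and $W$ is a uniformly random subset of $[n]\setminus K$. We have
\[
1+\chi^2(\mathcal P,\mathcal Q)=\Big(\frac1{4p}+\frac1{4(1-p)}\Big)^k=(4p(1-p))^{-k}\le n^{1-\gamma}.
\]
By Lemma \ref{lem:replace}, the output is within $O(wn^{-\gamma/2})=o(1)$ of $D_3$.

Suppose instead that $G$ has a planted clique, which lands on $S'\subseteq W$. Condition on $K$ and $S'$, and put $S=K\cup S'$. The output differs from $D_2$ only in the adjacency vectors to $K$ of the vertices in $W\setminus S'$. This is a uniformly random subset of $[n]\setminus S$ of size at most $w$. The same estimate shows that the output is within $o(1)$ of $D_2$. Summing the three advantages proves the theorem.
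\end{proof}

\section{Algorithms and Information-Theoretic Thresholds}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Given the planted rows, Lemma \ref{lem:replace} bounds the distance between the hypotheses by $k_2\sqrt{Y/n}=\sqrt s$. Averaging over the rows proves the first claim.

For the second claim, define an event $E$ for a vector of $k_1$ entries. Let $\pi_0$ and $\pi_1$ be its probabilities under $Q^{\otimes k_1}$ and $P^{\otimes k_1}$, and let $z=k_2\pi_1$.

For BPC, $E$ is the event that all entries are one. Then $z=k_2\ge s$ and $z^2/(n\pi_0)=s$.

For BC, let $r=k_1\mu^2\le\ln n$, and let $E$ be the event that the sum of the entries is at least $2\sqrt{rk_1}$. Gaussian tail bounds give $\pi_0\le e^{-2r}$ and $\pi_1=\Omega(e^{-r/2}/\sqrt r)$. Therefore $z^2/(n\pi_0)=\Omega(s/\ln n)$ and $z\ge n^{2\beta-1/2-a/2-o(1)}\ge s$.

In both cases $\pi_0=o(\pi_1)$ and
\[
M:=\min\{z,\;z^2/(n\pi_0)\}=\Omega(k_1\ln^2n).
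\]
The test accepts if, for some set of $k_1$ rows, at least $n\pi_0+z/2$ columns satisfy $E$ on those rows. Under $H_0$, Bernstein's inequality bounds the probability of this for a fixed set by
\[
\exp\Big(-\frac{z^2/4}{2n\pi_0+z/3}\Big)\le e^{-M/10}.
\]
A union bound over at most $n^{k_1}$ sets gives $o(1)$. Under $H_1$, the count for the planted rows has mean $n\pi_0+(1-o(1))z$ and variance at most $n\pi_0+z=o(z^2)$. By Chebyshev's inequality the test accepts with probability $1-o(1)$.
\end{proof}

In this range of $s$, an algorithm that recovers the planted rows with probability $\Omega(1)$ gives a test with advantage $\Omega(1)$: apply the count above to the rows it returns. The lower bounds of Theorem \ref{thm:main} therefore hold for recovery as well.

\section{Future Directions}

\begin{enumerate}
\item Can the hard band be widened? Our reduction needs every $\ell-1$ blocks to be undetectable, while its source can be solved in time $n^{O(\ell)}$. A fixed polynomial gap against all polynomial-time tests needs another idea.
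\item Does LWE imply a gap for planted clique itself, or for a square submatrix of a square matrix? In those models, half of the planted rows already expose the planted columns to anyone who knows the rows.
\item Can Theorem \ref{thm:density} be extended to cliques of polynomial size, or to every constant density? For large $k$, the scaffold becomes visible through its edges to the clique.
\end{enumerate}

\end{document}
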